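# Subjective Complexity: Minimal Axioms and Countably Additive Beliefs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker with Simple Bounds preferences compares uncertain acts by bracketing them between acts that take at most $N$ values. Valenzuela-Stookey axiomatized this model for finite-valued acts, using five simplicity conditions. I show that three of the five suffice, two of them in weaker form, and that independence is needed only for mixtures with bets. I determine, for every subset of the five conditions, whether it yields the representation, its generalization to families of partitions, or a prior. I then extend the representation to all bounded acts. On this domain incompleteness forces $N$ to be finite and the prior to be countably additive, although monotone continuity is not assumed.

---

A decision maker may be able to price a bet exactly and yet be unable to price an act with many payoffs. Valenzuela-Stookey (2020), henceforth VS, builds a theory of incomplete preferences on this distinction. An act is *well-understood* if it has a certainty equivalent. The main theorem of VS (Theorem 2) gives conditions under which the well-understood acts are those with at most $N$ non-null values, these acts are ranked by expected utility, and other acts are compared through the well-understood acts above and below them.

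That theorem leaves two questions open. The first is which of its five Simplicity Conditions, A0–A4, are responsible for the result. The second is whether it holds for acts with infinitely many values. The portfolios and insurance contracts to which VS applies the model are of this kind, while the theorem covers only finite-valued acts. This paper answers both questions.

I first show that A1 and A4 can be dropped together, and that A2, A3 and independence can all be weakened (Theorem 2). No further condition can be dropped: a set of Simplicity Conditions delivers the representation if and only if it contains A0, A2 and A3 (Theorem 4). Less is needed to obtain beliefs. Even if some bets are not understood, A1–A3 deliver a unique additive prior once a single act with three non-null values is understood.

I then characterize Simple Bounds preferences on all bounded acts (Theorem 3). On finite-valued acts the axioms allow any finitely additive prior. On bounded acts they allow only two cases: preferences are complete, or $N$ is finite and the prior is countably additive. Under the form of the axioms in which bracketing acts are finite-valued, boundedness is itself a consequence when there are infinitely many disjoint non-null events (Proposition 2).

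Section 1 describes the setting and Section 2 characterizes the well-understood acts. Section 3 contains the representation theorems. Section 4 shows which conditions are needed, and Section 5 discusses related work. Proofs are in the Appendix.

## 1 The model

I use the Anscombe–Aumann setting of VS.

- $Z$ is a set of outcomes, and $L$ is the set of finite-support lotteries on $Z$.
- $\Omega$ is a state space with an algebra $\Sigma$ of events.
- $F$ is the set of measurable acts $f:\Omega\to L$ with finite range. Lotteries are identified with constant acts.
- $f_Eg$ equals $f$ on $E$ and $g$ elsewhere.
- $f\ge g$ means that $f(\omega)\succsim g(\omega)$ in every state.

**Basic Conditions**

PREORDER: $\succsim$ is a reflexive, transitive relation.

MONOTONICITY: If $f\ge g$ then $f\succsim g$.

ARCHIMEDEAN CONTINUITY: The weights $\lambda\in[0,1]$ with $\lambda f+(1-\lambda)g\succsim h$ form a closed set, as do those with $h\succsim\lambda f+(1-\lambda)g$.

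NONTRIVIALITY: Some pair of acts is strictly ranked.

C-COMPLETENESS: Any two constant acts are comparable.

WEAK C-INDEPENDENCE: For constants $c,d$ and $\alpha\in(0,1)$, $f\succsim c$ iff $\alpha f+(1-\alpha)d\succsim\alpha c+(1-\alpha)d$, and likewise for $\precsim$.

By the mixture space theorem (Herstein and Milnor, 1953), lotteries are ranked by $v(l)=E_lu$ for a non-constant $u:Z\to\mathbb R$, unique up to positive affine transformations. Call $v\circ f$ the *profile* of $f$. Its level sets are the *cells* of $f$, and they form the *partition* of $f$. A cell is *intermediate* if the profile is neither highest nor lowest on it.

A *bet on $E$*, for $E\ne\varnothing,\Omega$, is an act $a_Eb$ with constants $a\succ b$. An event $E$ is *null* if $a_Ec\sim b_Ec$ for all constants $a,b,c$. Probabilities are finitely additive unless stated otherwise, and "a.s." means outside an event of probability zero.

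## 2 Characterizing understanding

The assumptions that VS places on well-understood acts are as follows.

**Simplicity Conditions.** In A1–A4, $f$ is any well-understood act.

A0. Each event other than $\varnothing$ and $\Omega$ has a well-understood bet on it.

A1. Each coarsening of the partition of $f$ is the partition of some well-understood act.

A2. Suppose that $g$ is well-understood, has a profile that is constant on the cells of $f$, and in each state equals either $f$ or a fixed $a\in f(\Omega)$. Then all mixtures of $f$ and $g$ are well-understood.

A3. If the union of two non-null cells of $f$ is divided into two cells in any way, the resulting partition is that of some well-understood act.

A4. Changing $f$ on a null event gives an act indifferent to $f$.

S-INDEPENDENCE: Let $\alpha\in(0,1)$. If $f$, $g$, $h$, $\alpha f+(1-\alpha)h$ and $\alpha g+(1-\alpha)h$ are all well-understood, then the two mixtures are ranked as $f$ and $g$ are.

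I retain A0, and only the following special cases of A2, A3 and S-Independence. Again $f$ is well-understood.

A2⁻. Let $T$ be an intermediate cell of $f$ and $a\in f(\Omega)$. If the bet $f_Ta$ is well-understood, so are its mixtures with $f$.

A3⁻. Let $T\neq T'$ be non-null cells of $f$, and let $E\subset T$ be an event with $T\setminus E$ non-null. Moving $E$ from $T$ to $T'$ gives the partition of some well-understood act.

BET INDEPENDENCE: Let $f\sim c$ with $c$ constant, and let $b$ be a well-understood bet. If $\frac12f+\frac12b$ is well-understood, it is indifferent to $\frac12c+\frac12b$.

The last condition follows from S-Independence because Weak C-Independence makes $\frac12c+\frac12b$ well-understood. The first result removes A1 from Proposition 1 of VS.

**Proposition 1.** Assume the Basic Conditions, A0 and A2⁻. If an act with partition $\tau$ is well-understood, then so is every act whose partition is $\tau$ or coarser.

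The reason is that mixing with bets moves the payoff on an intermediate cell freely. Such moves can reorder the cells, and they can also merge them.

**Theorem 1.** Assume the Basic Conditions, A0, A2⁻, A3⁻ and Bet Independence. There are $N\in\{2,3,\dots,\infty\}$ and a unique probability $P$ with the following properties. An event is null iff it has probability zero. An act $f\in F$ is well-understood iff it has at most $N$ non-null cells, and its certainty equivalent then has utility $E_P[v\circ f]$.

In particular A4 holds, although it was not assumed.

## 3 Main results: Simple Bounds representation

The remaining axiom of VS concerns acts that are not well-understood.

UNIFORM COMPARABILITY: Unless $f\ge g$, the ranking $f\succsim g$ is equivalent to the existence of well-understood $h,k$ with $f\ge h\succsim k\ge g$.

Let $\mathcal T$ be a non-empty family of finite measurable partitions that is closed under coarsening. A function is *$\mathcal T$-simple* if its level sets form a member of $\mathcal T$. For a bounded measurable $x$, put
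$$
\underline E_{\mathcal T}x=\sup\{E_Ph:\ h\text{ is }\mathcal T\text{-simple},\ h\le x\text{ a.s.}\},\qquad \overline E_{\mathcal T}x=-\underline E_{\mathcal T}(-x).
$$
When $\mathcal T$ consists of all finite partitions with at most $N$ cells, I write $N$ in place of $\mathcal T$. The optimizers are then the profiles of the acts that VS calls siminf and simsup.

**Definition.** A **Simple Bounds** representation consists of a non-constant $u$, a probability $P$, and $N\in\{2,3,\dots,\infty\}$ such that
$$
f\succsim g\quad\iff\quad f\ge g\ \text{ or }\ \underline E_N(v\circ f)\ge\overline E_N(v\circ g).
$$
A **Generalized Simple Bounds** representation has a family $\mathcal T$ in place of $N$, with all bounds attained.

**Theorem 2.** For a relation $\succsim$ on $F$, the following are equivalent.

1. $\succsim$ satisfies the **Basic Conditions**, **A0**, **A2⁻**, **A3⁻**, **Bet Independence** and **Uniform Comparability**.
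2. $\succsim$ has a Simple Bounds representation.
3. $\succsim$ satisfies the **Basic Conditions**, **A0–A4**, **S-Independence** and **Uniform Comparability**.

In this case the bounds are attained, $P$ is unique, and $u$ is unique up to positive affine transformations. If $\succsim$ is incomplete, $N$ is unique.

The equivalence of 2 and 3 is the main theorem of VS. The new implication is that 1 implies 2. Its proof needs Archimedean Continuity only for constant acts.

### 3.1 Acts with infinitely many values

Now let $\Sigma$ be a $\sigma$-algebra. Let $\bar F$ be the set of *bounded* acts: those with a measurable profile that lie statewise between two constants. I impose the Basic Conditions and Uniform Comparability on $\bar F$. Condition A1 is applied to every well-understood $f\in\bar F$, but only to finite measurable coarsenings. All other conditions continue to concern $F$ alone.

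**Theorem 3.** Let $\succsim$ be an incomplete relation on $\bar F$ that satisfies the **Basic Conditions**. The following are equivalent.

1. $\succsim$ satisfies **A0**, **A1**, **A2⁻**, **A3⁻**, **Bet Independence** and **Uniform Comparability**.
2. $\succsim$ satisfies **A0**, **A2⁻**, **A3⁻**, **Bet Independence**, and **Uniform Comparability** with the bracketing acts $h,k$ taken in $F$.
3. $\succsim$ has a Simple Bounds representation in which $N$ is finite and $P$ is countably additive.

In this case the bounds are attained, the parameters are unique as in Theorem 2, and an act is well-understood iff its profile is a.s. equal to an $N$-simple function. Condition A1 cannot be omitted from statement 1.

Unbounded acts add no further cases when the state space is rich.

**Proposition 2.** Let $\succsim$ be defined on all acts with measurable profiles. Suppose that it satisfies the Basic Conditions and statement 2 of Theorem 3 on this domain, and that there are infinitely many disjoint non-null events. Then $L$ has a best and a worst element. Hence every act is bounded, and statement 3 holds.

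### 3.2 Theorem 3 discussion

Incompleteness is essential. If $\succsim$ is complete, every bounded act has a certainty equivalent. Theorem 1 and uniform approximation then give subjective expected utility, and every finitely additive prior is consistent with statement 1. It is the presence of an act that the decision maker cannot price that forces countable additivity.

The mechanism is as follows. Continuity ranks an act above the supremum of its simple lower bounds, and Uniform Comparability requires some bound to justify this ranking. If $P$ is not countably additive, there is an act that has positive probability arbitrarily close to a payoff it never reaches. Every simple lower bound for this act can be improved, so no bound justifies the ranking.

Theorem 3 also locates the role of A1. It is redundant for finite-valued acts, whose cells can be merged one at a time. It is needed to exclude well-understood acts with a continuum of values.

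## 4 Which conditions are needed

Return to the domain $F$. Say that $\mathcal S\subseteq\{\mathrm{A0},\dots,\mathrm{A4}\}$ *suffices* for a conclusion if, on every state space and outcome set, the conclusion follows from $\mathcal S$, the Basic Conditions, S-Independence and Uniform Comparability. Call $P$ a *prior* for $\succsim$ if the certainty equivalent of every well-understood $f$ has utility $E_P[v\circ f]$.

**Theorem 4.**

(a) $\mathcal S$ suffices for a Simple Bounds representation iff it contains $\{\mathrm{A0,A2,A3}\}$. Neither S-Independence nor Uniform Comparability can be omitted, even when all of A0–A4 hold.

(b) $\mathcal S$ suffices for a Generalized Simple Bounds representation iff it contains $\{\mathrm{A0,A2,A3}\}$ or $\{\mathrm{A0,A2,A4}\}$.

(c) Among preferences for which some well-understood act has at least three non-null cells, $\mathcal S$ suffices for the existence of a prior iff it contains $\{\mathrm{A0,A2}\}$ or $\{\mathrm{A1,A2,A3}\}$. The prior is then unique. Without the restriction to three cells, $\{\mathrm{A0,A2}\}$ still suffices, but $\{\mathrm{A1,A2,A3,A4}\}$ does not.

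Part (b) amends Theorem 3 of VS, which asserts the generalized representation under A0–A2. Because the bounds ignore null events, A4 has to be added, while A1 can again be dropped.

Part (c) shows that additive beliefs do not depend on the decision maker understanding every bet. The threshold of three cells is reminiscent of the dimension threshold in Gleason (1957), although the argument here is elementary.

## 5 Related Literature

The closest work is VS, from which I take the model and the original axioms. I also use four ideas from its proofs: linking partitions by changes to two cells, deriving additivity from mixtures of bets, deducing attainment from continuity, and finding optimal bounds by maximizing over thresholds. Proposition 3 of VS states that optimal bounds exist for bounded functions. Lemma 5 below shows that, for finite $N\geq2$, this holds exactly when the prior is countably additive.

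Countable additivity is usually obtained from the monotone continuity axiom of Villegas (1964) and Arrow (1970). Acts that approach a payoff without reaching it are a familiar source of anomalies under finite additivity (see Wakker, 1993), and Lemma 5 uses an act of this kind. Proposition 2 parallels the boundedness of utility in Savage's theory (Fishburn, 1970).

Several other models evaluate acts through bounds or extend preferences from a small domain. Gul and Pesendorfer (2014) use bounds measurable with respect to a fixed $\sigma$-algebra, and Saponara (2022) uses lower bounds measurable with respect to a family of partitions. Lehrer and Teper (2014) study extension rules. Echenique et al. (2022) compare a lower evaluation of one act with an upper evaluation of another, using sets of priors. Under risk, Puri (2025) and Dong and Mononen (2026) axiomatize an additive cost of support size.

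## A Appendix: Omitted Proofs

### A.1 Preliminaries

By Monotonicity, acts with the same profile are indifferent. I therefore identify acts with profiles, and lotteries with points of the interval $K=v(L)$. Normalize $v$ so that $0$ is interior to $K$. All functions are measurable, and they are finite-valued unless the domain is larger than $F$.

Suppose that $x$ and $y=ax+b$ are profiles, with $a>0$, and that $x\sim c$. Monotonicity gives $\inf x\le c\le\sup x$, so $ac+b\in K$. For small $\varepsilon>0$,
$$
\varepsilon y+(1-\varepsilon)0=\varepsilon a\,x+(1-\varepsilon a)d,\qquad d=\frac{\varepsilon b}{1-\varepsilon a}\in K.
$$
Applying Weak C-Independence twice gives $y\sim ac+b$.

As in Gilboa and Schmeidler (1989), we can thus disregard the endpoints of $K$. Let $W$ be the set of functions $x$ for which some $ax+b$, with $a>0$, is a well-understood profile. If its certainty equivalent is $c$, put $I(x)=(c-b)/a$. The Basic Conditions give three facts.

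**(W1)** If $x\in W$, $a\ge0$ and $b\in\mathbb R$, then $ax+b\in W$ and $I(ax+b)=aI(x)+b$.

**(W2)** $I$ is monotone on $W$. If $h\le x\le k$, $h,k\in W$ and $I(h)=I(k)$, then $x\in W$.

**(W3)** $E$ is null iff $\pm1_E\in W$ and $I(\pm1_E)=0$. By (W2), events contained in a null event are null.

Call $\sigma\in\{-1,1\}$ a *sign* of $E$ if $\sigma1_E\in W$. Under A0 every event has both signs. Conditions A2⁻ and Bet Independence give, respectively, the following.

**(W4)** If $x\in W$ has an intermediate cell $T$ with sign $\sigma$, then $x+t\sigma1_T\in W$ for all $t\ge0$.

**(W5)** If $x$, $b=t\sigma1_E$ and $x+b$ belong to $W$, then $I(x+b)=I(x)+I(b)$.

For (W4), apply A2⁻ with $a$ the lowest value of $x$ if $\sigma=1$, and the highest if $\sigma=-1$. The mixture with weight $\alpha$ on $x$ is a positive affine transformation of $x+\frac{1-\alpha}{\alpha}(x(T)-a)1_T$.

### A.2 Proof of Proposition 1

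I use induction on the number of cells of $\tau$. If there are at most two, the claim follows from A0 and (W1). Otherwise, (W4) allows the value on any intermediate cell of a member of $W$ to be replaced by any number.

Let $x\in W$ and $y$ both have partition $\tau$. Let $U$ and $D$ be the cells on which $y$ is highest and lowest. Transform $x$ as follows, staying in $W$ at each step.

1. If $U$ is the lowest cell, move an intermediate cell below it. Then, if $U$ is intermediate, move it above all other cells.
2. The cell $D$ is now lowest or intermediate. In the second case move it below all other cells.
3. Use (W1) to match the values of $y$ on $U$ and $D$.
4. Move the remaining cells, one at a time, to new distinct values in $(y(D),y(U))\setminus y(\Omega)$. Then move them, one at a time, to their values under $y$.

No ties occur, so $y\in W$.

To merge two cells of $\tau$, take a $y$ with partition $\tau$ for which one of them is intermediate, and move it to the value of the other. The induction hypothesis now covers every strict coarsening of $\tau$. ∎

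### A.3 Proof of Theorem 1

The two lemmas do not assume A0, and will be used again for Theorem 4.

**Lemma 1.** Assume A2⁻ and Bet Independence, and suppose that every event has a sign. Put $P(E)=\sigma I(\sigma1_E)$, where $\sigma$ is a sign of $E$.

(a) $P$ is well defined, takes values in $[0,1]$, and satisfies $P(E)+P(E^c)=1$.

(b) If $\Omega$ is the disjoint union of $A,B,C$, and signs for these events can be chosen that are not all equal, then $P(A)+P(B)+P(C)=1$.

(c) If $P$ is additive, it is the unique prior.

*Proof.* (a) If $E$ has both signs, (W5) gives $I(1_E)+I(-1_E)=0$. The bounds follow from (W2). The last claim follows from (W1) and $-\sigma1_{E^c}=\sigma1_E-\sigma$.

(b) Relabel so that $A$ and $B$ have sign $\sigma$ and $C$ has sign $-\sigma$. Then $\sigma1_A+\sigma1_B=\sigma-\sigma1_C\in W$. By (W5), $P(A)+P(B)=1-P(C)$.

(c) Any prior must agree with $P$ on each event. I show that $I(x)=E_Px$ by induction on the number of cells of $x\in W$. With at most two cells this follows from (W1). Otherwise take an intermediate cell $T$ and a sign $\sigma$ of $T$. Choose $t>0$ so that $y=x+t\sigma1_T$ has one cell fewer. By (W4), $y\in W$. By (W5),
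$$
I(x)=I(y)-t\sigma P(T)=E_Py-t\sigma P(T)=E_Px.\qquad∎
$$

**Lemma 2.** Assume A3⁻. Suppose that some member of $W$ has a partition $\tau$ with $k$ cells, all non-null. Let $\{S_1,\dots,S_k\}$ be a partition in which each $S_i$ meets some cell of $\tau$ in a non-null event $R_i$. Then $\{S_1,\dots,S_k\}$ is the partition of a member of $W$.

*Proof.* Start from $\tau$. If one cell contains two of the $R_i$, another contains none. Move one of the two into that cell. By (W3) all cells remain non-null, so A3⁻ applies. Repeating this yields cells $T_1,\dots,T_k$ with $R_i\subseteq T_i$.

Next, for each pair $i\ne j$, move $T_i\cap S_j$ from $T_i$ to $T_j$. No $R_i$ is moved, so A3⁻ applies each time. The final partition is $\{S_1,\dots,S_k\}$. ∎

*Proof of Theorem 1.* By A0 all events have both signs, so Lemma 1 gives a unique prior $P$. By (W3) the null events are those of probability zero.

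Let $N$ be the larger of $2$ and the supremum of the number of non-null cells of members of $W$. Let $x$ have $k\le N$ non-null cells. We must show that $x\in W$.

First suppose that $x$ has no null cells. If $k\le2$, use A0. Otherwise, by the definition of $N$ and Proposition 1, some member of $W$ has exactly $k$ cells, all non-null. Since $P$ is additive, each cell of $x$ meets one of these in a non-null event. Lemma 2 and Proposition 1 give $x\in W$.

In general, choose $y$ with the same partition as $x$. If $k\ge2$, choose it so that its maximum and minimum occur on non-null cells. Obtain $y^-$ and $y^+$ by replacing $y$ on all null cells with $\min y$ and $\max y$, respectively. Each of $y^\pm$ either has at most two cells, or has $k$ cells that are all non-null. Hence $y^\pm\in W$. Since $y^-\le y\le y^+$ and $E_Py^-=E_Py^+$, (W2) gives $y\in W$. Proposition 1 then gives $x\in W$. ∎

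### A.4 Properties of the bounds

Lemmas 3 and 4 apply on either $F$ or $\bar F$.

**Lemma 3.** Let $\underline J\le\overline J$ be monotone functionals, each satisfying $J(ax+b)=aJ(x)+b$ for $a\ge0$. Define $x\succsim y$ to mean that $x\ge y$ or $\underline J(x)\ge\overline J(y)$. Then $\succsim$ satisfies the Basic Conditions. Moreover, $x$ is well-understood iff $\underline J(x)=\overline J(x)$, and this number is its certainty equivalent.

*Proof.* Suppose that $x\succsim y\succsim z$. If both rankings are by dominance, then $x\ge z$. If exactly one is, monotonicity of the functionals gives $\underline J(x)\ge\overline J(z)$. If neither is, then $\underline J(x)\ge\overline J(y)\ge\underline J(y)\ge\overline J(z)$. This proves transitivity.

Both functionals are 1-Lipschitz in the supremum norm, which gives continuity. For a constant $c$, we have $x\succsim c$ iff $\underline J(x)\ge c$, and $c\succsim x$ iff $c\ge\overline J(x)$. The remaining claims follow. ∎

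**Lemma 4.** Assume the Basic Conditions. Suppose that the finite-valued members of $W$ are exactly the finite-valued functions a.s. equal to a $\mathcal T$-simple function, and that $I=E_P$ on them.

(a) Every profile satisfies $\overline E_{\mathcal T}x\succsim x\succsim\underline E_{\mathcal T}x$.

(b) If Uniform Comparability holds with $h,k\in F$, then $(u,P,\mathcal T)$ represents $\succsim$ and all bounds are attained.

*Proof.* (a) Let $h$ be $\mathcal T$-simple with $h\le x$ a.s. Define $h'=\max\{h,\inf x\}$ where $h\le x$, and $h'=\inf x$ elsewhere. Then $h'$ is a finite-valued well-understood profile, $h'\le x$, and $E_Ph'\ge E_Ph$. So $x$ is weakly preferred to every constant in $K$ that is at most $E_Ph$. If the supremum is attained we are done. Otherwise, use Archimedean Continuity. The upper bound is symmetric.

(b) If $\underline E_{\mathcal T}x\ge\overline E_{\mathcal T}y$, then $x\succsim y$ by (a). Conversely, if $x\succsim y$ without dominance, the bracketing acts give
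$$
\underline E_{\mathcal T}x\ge E_Ph\ge E_Pk\ge\overline E_{\mathcal T}y .
$$
Now apply this to $x\succsim c$, where $c=\underline E_{\mathcal T}x$. Either $x\ge c$ and the constant $c$ attains the bound, or the bound is attained by a $\mathcal T$-simple function a.s. equal to $h$. The upper bound is symmetric. ∎

**Lemma 5.** Let $2\le N<\infty$. The supremum $\underline E_Nx$ is attained for every finite-valued $x$. If $\Sigma$ is a $\sigma$-algebra, it is attained for every bounded $x$ iff $P$ is countably additive.

*Proof.* Suppose that $x$ is finite-valued, or that $P$ is countably additive. Let $m$ be the essential infimum of $x$. Then $x\ge m$ a.s., and $t\mapsto P(x\ge t)$ is upper semicontinuous. For $m=a_1\le\dots\le a_N\le\sup x$, define
$$
h_a=m+\sum_{i=2}^N(a_i-a_{i-1})1_{\{x\ge a_i\}} .
$$
Each $h_a$ is $N$-simple and a.s. below $x$.

Let $h$ be any $N$-simple function a.s. below $x$. List its values on non-null cells as $b_1\le\dots\le b_N$, with repetitions if needed. Then $b_1\le m$, and $h\le h_a$ a.s. for $a_i=\max\{b_i,m\}$. Since $a\mapsto E_Ph_a$ is upper semicontinuous on a compact set, the supremum is attained.

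Now suppose that $P$ is not countably additive. There are events $\Omega=E_0\supseteq E_1\supseteq\cdots$ with empty intersection and $P(E_n)\downarrow p>0$. Passing to a subsequence, assume that
$$
\delta_n:=P(E_n)-p\le 2^{-n}p\qquad(n\ge1).
$$
Put $x=1-2^{-n}$ on $E_n\setminus E_{n+1}$, so that $0\le x<1$.

Suppose that $h$ attains $\underline E_Nx$. We may take $h\ge0$ and, after merging cells, assume that no cell of $h$ is null. Let $a$ be its highest value, taken on the cell $T$, and let $b$ be its lowest value. Since $T$ is non-null, $a<1$. Let $n\ge0$ be the least integer with $a\le1-2^{-n}$. Then $T\setminus E_n$ is null.

For $j>n$, let $h_j$ equal $1-2^{-j}$ on $E_j$, $b$ on $T\setminus E_j$, and $h$ elsewhere. Then $h_j\le x$ a.s. It is $N$-simple, because either the value $a$ has been removed, or $h$ is constant and $h_j$ has at most two values. Also $P(T\setminus E_j)\le\delta_n$, so
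$$
E_Ph_j-E_Ph\ \ge\ (1-2^{-j}-a)p-a\delta_n .
$$
If $n=0$ then $a=0$. If $n\ge1$ then $\delta_n\le(1-a)p$. In both cases the limit of the right side as $j\to\infty$ is at least $(1-a)^2p>0$. This contradicts the choice of $h$. ∎

### A.5 Proof of Theorem 2

Statement 3 implies statement 1, and statement 1 implies statement 2 by Theorem 1 and Lemma 4. For finite-valued acts the bounds are always attained, by Lemma 5 if $N<\infty$ and trivially if $N=\infty$. So continuity is used only for the mixture space theorem.

Assume statement 2. Lemma 3 gives the Basic Conditions. If $\underline E_Nx=\overline E_Nx$, the two optimizers are finite-valued, a.s. ordered, and equal in expectation. They therefore agree a.s. with each other and with $x$. It follows that $x$ is well-understood iff it is a.s. equal to an $N$-simple function, and that its certainty equivalent is then $E_Px$.

This gives S-Independence and A0, and shows that null events are those of probability zero. None of the operations in A1–A4 increases the number of non-null cells, so these conditions hold as well. The optimizers, adjusted as in the proof of Lemma 4(a), provide bracketing acts in $F$. The other direction of Uniform Comparability follows from Monotonicity and transitivity.

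Preferences over lotteries identify $u$ up to positive affine transformations, and bets identify $P$. If $\succsim$ is incomplete, some act has more than $N$ non-null cells. Then $N$ is the largest number of non-null cells of a well-understood act. ∎

### A.6 Proof of Theorem 3

Under statement 3 the bounds are attained, by Lemma 5. The argument of Section A.5 then applies on $\bar F$. It gives statements 1 and 2, the description of the well-understood acts, and uniqueness. For A1, note that at most $N$ cells of a well-understood act together have probability one, so every coarsening has at most $N$ non-null cells.

Now assume statement 1 or 2, and take $P$ and $N$ from Theorem 1. By Lemma 4(a),
$$
\underline E_Nx=\overline E_Nx\quad\Longrightarrow\quad x\in W\text{ and }I(x)=E_Px.\tag{1}
$$
If every finite partition had at most $N$ non-null cells, uniform approximation and (1) would make every bounded act well-understood. Then $\succsim$ would be complete. Hence $N<\infty$, and there is a partition $\{S_0,\dots,S_N\}$ into non-null events.

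*Statement 1 implies statement 2.* Let $x\in W$, and define
$$
R=\{r\in\mathbb R:\ P(|x-r|<\varepsilon)>0\text{ for all }\varepsilon>0\}.
$$
If $R$ contained $N+1$ points, separating them by intervals would give a finite coarsening of the partition of $x$ with $N+1$ non-null cells. This is excluded by A1 and Theorem 1.

Any compact set disjoint from $R$ is covered by finitely many intervals with null preimages, so it has a null preimage. In particular $R$ is non-empty. Let $s(\omega)$ be the point of $R$ nearest to $x(\omega)$, taking the lower one in case of a tie. Then $s$ is $N$-simple, and
$$
P(|x-s|>\varepsilon)=0\quad\text{for every }\varepsilon>0.\tag{2}
$$

Since $P$ is not yet known to be countably additive, (2) does not by itself make $D=\{x\ne s\}$ null. Suppose that $D$ is non-null. Relabel so that $S_0\cap D$ is non-null, and move $S_0\setminus D$ into $S_1$. Thus $S_0\subseteq D$. Define
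$$
y=1-|x-s|\ \text{ on }S_0,\qquad y=j\ \text{ on }S_j\quad(1\le j\le N).
$$
By (2), for every $\varepsilon>0$, $y$ is a.s. within $\varepsilon$ of the $N$-simple function that equals $1$ on $S_0$ and $y$ elsewhere. So $y\in W$ by (1). But $y<1$ on $S_0$, so $\{S_0,\dots,S_N\}$ is a coarsening of the partition of $y$. This contradicts A1 and Theorem 1.

Thus every member of $W$ is a.s. equal to an $N$-simple function. Given bracketing acts $h$ and $k$, replace $h$ by $\inf h$ on its exceptional null event, and $k$ by $\sup k$ on its own. The new acts are finite-valued and still satisfy the dominance relations. By (1) they have the same certainty equivalents as before. This is statement 2.

*Statement 2 implies statement 3.* Lemma 4(b) gives the representation, with bounds attained for every profile. By rescaling, they are attained for every bounded function. Lemma 5 then shows that $P$ is countably additive.

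*A1 cannot be omitted.* Take $Z=\mathbb R$, $u(r)=r$, and $\Omega=[0,1]$ with Lebesgue measure $P$. Let $V$ consist of the bounded functions that are a.s. equal either to a 2-simple function or to $\omega\mapsto a\omega+b$ with $a\ge0$. Put
$$
\underline J(x)=\max\{E_Ph:h\in V,\ h\le x\},\qquad \overline J(x)=\min\{E_Pk:k\in V,\ k\ge x\}.
$$
These extrema are attained. For 2-simple functions use Lemma 5. For affine functions in the first problem, the constraints $a\ge0$, $a+b\le\sup x$ and $a/2+b\ge\inf x$ confine the search to a compact set. The second problem is similar.

The relation of Lemma 3 satisfies Uniform Comparability, and its well-understood acts are exactly $V$. On $F$, the well-understood acts and their certainty equivalents are those of the model with $N=2$. So the relation is incomplete and satisfies everything in statement 1 other than A1. But $\omega\mapsto\omega$ is well-understood, so statement 3 fails. ∎

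### A.7 Proof of Proposition 2

Partition $\Omega$ into non-null events $D_0,D_1,\dots$. Consider a bounded profile that takes a different constant value on each $D_n$. If it had a certainty equivalent, statement 2 would place it between two finite-valued functions with equal expectations. It would then be a.s. finite-valued, which is impossible. By continuity, $\succsim$ is therefore incomplete on $\bar F$, and Theorem 3 applies to this restriction.

Put $E_n=\bigcup_{j\ge n}D_j$ and $p_n=P(E_n)$. Then $p_n$ decreases strictly from $1$ to $0$.

Suppose that $K$ is unbounded above. Let $x=t_n:=1/p_n-1$ on $D_n$. Then $aP(x\ge a)<1$ for every $a>0$. A finite-valued well-understood $h\le x$ has at most $N-1$ positive values on non-null cells, since $x=0$ on $D_0$. Hence $E_Ph<N-1$.

On the other hand, given $0<n_1<\dots<n_{N-1}$, round $x$ down to the values $0,t_{n_1},\dots,t_{n_{N-1}}$. The result has expectation
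$$
\sum_{i=1}^{N-1}t_{n_i}(p_{n_i}-p_{n_{i+1}}),\qquad\text{where }p_{n_N}:=0.
$$
This approaches $N-1$ when the indices are large and sufficiently far apart. Continuity gives $x\succsim N-1$. This ranking is justified neither by dominance nor by a bracketing act in $F$, a contradiction.

Suppose next that $\beta=\sup K$ is finite and not in $K$. Let $x=\beta n/(n+1)$ on $D_n$. For $\lambda<1$ we have $\lambda x\le\lambda\beta1_{E_1}$, so $\beta p_1\succsim\lambda x$. Continuity gives $\beta p_1\succsim x$. But no act in $F$ dominates $x$, which is again a contradiction.

Thus $K$ has a maximum. The assumptions are unchanged when the preference is reversed, so $K$ also has a minimum. ∎

### A.8 Proof of Theorem 4: sufficiency

For (a), use Theorem 2. This also covers the first alternative in (b).

For the second alternative, let $\mathcal T$ be the set of partitions of well-understood acts. Proposition 1, Lemma 1 and A4 verify the hypotheses of Lemma 4, which gives the representation.

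For (c), the case $\{\mathrm{A0,A2}\}$ is Lemma 1. Assume instead A1–A3. By A1 and (W3), some member of $W$ has a partition $\tau$ into three non-null cells, and another has a partition into two non-null cells. Applying A3 to the latter shows that every event has a sign. Define $P$ as in Lemma 1. It remains to prove that $P$ is additive.

A null event $C$ has both signs and $P(C)=0$. By Lemma 1(a) and (b), $P(A\cup C)=P(A)$ for every $A$ disjoint from $C$. By iteration, the same holds when $C$ is a finite disjoint union of null events.

Let $\Omega$ be the disjoint union of $A,B,C$. If one of these, say $C$, meets every cell of $\tau$ in a null event, then $P(C)=0$ and
$$
P(A)+P(B)=P(A\cup C)+P(B)=1.
$$
Otherwise Lemma 2 gives $x\in W$ with partition $\{A,B,C\}$, say with $x(A)>x(B)>x(C)$.

- If $B$ has sign $1$, raise it to the level of $A$ using (W4). This shows that $C$ has sign $-1$.
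- If $B$ has sign $-1$, lower it to the level of $C$. This shows that $A$ has sign $1$.

In both cases Lemma 1(b) gives $P(A)+P(B)+P(C)=1$. Together with Lemma 1(a), this is additivity. ∎

### A.9 Proof of Theorem 4: necessity

Take $Z=\mathbb R$ and $u(r)=r$. Let $\Omega$ have $n$ states, and let $E$ be expectation under the uniform distribution. Write $[z]=\{az+b:a\ge0,\ b\in\mathbb R\}$, and call this set a *ray*.

Choose non-empty closed sets $W_0\subseteq W\subseteq\mathbb R^n$, each a union of rays. With distance measured in the supremum norm, put
$$
I(x)=Ex+\frac{1}{2n}\operatorname{dist}(x,W_0),
$$
$$
\underline J(x)=\max\{I(h):h\in W,\ h\le x\},\qquad\overline J(x)=\min\{I(k):k\in W,\ k\ge x\}.
$$
If $h\le x$, then $I(x)-I(h)\ge\|x-h\|/(2n)$. So the extrema are attained, and $\underline J(x)=\overline J(x)$ exactly when $x\in W$.

The relation of Lemma 3 therefore satisfies the Basic Conditions and Uniform Comparability. Its well-understood acts are $W$, with certainty equivalents $I$. Only $\varnothing$ is null, so A4 holds.

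The functional $I$ is additive on $W_0$ and on each ray. Hence S-Independence holds provided that:

> $(*)$ If $x,y$ are non-constant and $x,y,x+y\in W$, then all three lie in $W_0$, or all three lie on one ray.

**Example 1 (A1–A4 hold; no prior).** Let $n=3$, let $W_0$ be the constants, and let $W=\bigcup_i[1_{\{i\}}]$. Modulo constants these are three rays in a plane at angles of $120^\circ$, so $(*)$ holds. Every two-cell partition is that of a member of $W$, which gives A1 and A3. When $f$ has two cells, the profile of $g$ in A2 is that of $f$ or is constant, so A2 holds. There is no prior, since $\sum_iI(1_{\{i\}})>1$.

**Example 2 (A2–A4 hold; no prior).** Modify Example 1 by using the rays of the three cyclic shifts $z_i$ of $(0,1,2)$. Again $(*)$ holds. A3 is trivial because the cells of a non-constant member of $W$ are singletons. In A2, a profile $g\ne f$ has a tie, so it is well-understood only if constant. There is no prior, since $\sum_iz_i=3<\sum_iI(z_i)$.

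**Example 3 (A1, A2, A4 hold; no prior).** Let $\Omega$ be a $3\times3$ grid with columns $C_1,C_2,C_3$. Let $W_0$ be the functions that depend only on the row, and let $W=W_0\cup\bigcup_j[1_{C_j}]$. A sum of non-constant functions taken from two different sets in this union is outside $W$, so $(*)$ holds. A1 and A2 hold on $W_0$ and on each ray. There is no prior, since $\sum_jI(1_{C_j})>1$.

**Example 4 (A0, A1, A3, A4 hold; no prior).** Let $n=4$. Let $W_0$ consist of the rays of all indicators, together with the ray of one function for each three-cell partition. Any two of these finitely many rays span a subspace of dimension at most three. Choose $z$ with four distinct values outside all such subspaces, and let $W=W_0\cup[z]$.

To check $(*)$, note that if exactly one of $x,y,x+y$ were outside $W_0$, then $z$ would lie in an excluded subspace. If exactly two are, the third lies in both $W_0$ and the span of $[z]$, so it is constant and belongs to $[z]$.

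A0 holds by construction, and A1 and A3 hold because every partition is that of a member of $W$. The bets force any prior to be uniform, whereas $I(z)>Ez$.

**Example 5 (A0–A2, A4 hold; no Simple Bounds representation).** Let $n=4$, and let $W=W_0$ consist of the functions that take at most two values or satisfy $x_1=x_2$. Then $(*)$ and A0–A2 hold. Some three-valued acts are well-understood and others are not, although no state is null.

**Example 6 (A0–A2 hold; no generalized representation).** Let $\Omega=\{0,1,2,3\}$. This time let $I(x)=(x_1+x_2+x_3)/3$, and let $W$ consist of the functions that take at most two values on $\{1,2,3\}$ or satisfy $x_0=x_1$. Define $\underline J$ and $\overline J$ as before. The extrema are attained, since $W$ is a finite union of spaces of functions measurable with respect to a partition.

Suppose that $h\le x\le k$ with $h,k\in W$ and $I(h)=I(k)$. Then $h=x=k$ on $\{1,2,3\}$. If $x$ takes three values there, then $h_0=h_1=k_1=k_0$, so $x_0=x_1$. Hence the well-understood acts are exactly $W$. The Basic Conditions, A0–A2, S-Independence and Uniform Comparability follow.

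Any prior gives state $0$ probability zero. So in a generalized representation $(0,0,1,2)$ and $(1,0,1,2)$ would have the same bounds. This is impossible, since only the first is well-understood.

**Example 7 (only S-Independence fails).** In the general construction take $n=2$, $W=\mathbb R^2$, and $W_0$ the constants. All acts are well-understood, so A0–A4 hold. There is no prior, since $I(1_{\{1\}})+I(1_{\{2\}})>1$.

**Example 8 (only Uniform Comparability fails).** Let $n=3$, and apply Lemma 3 to $\frac12(E+\underline E_2)$ and $\frac12(E+\overline E_2)$. The well-understood acts and their certainty equivalents are those of the model with $N=2$, so A0–A4 and S-Independence hold. However, $(0,1,2)\succsim5/6$, while $\underline E_2(0,1,2)=2/3$.

Both kinds of representation provide a prior, and a Simple Bounds representation implies Uniform Comparability. Thus Examples 1, 4, 5, 7 and 8 prove necessity in (a), and Examples 1, 4 and 6 prove it in (b).

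A set $\mathcal S$ that contains neither of the sets in (c) omits A2, or omits both A0 and A1, or omits both A0 and A3. These cases are covered by Examples 4, 2 and 3, respectively, each of which has a well-understood act with three non-null cells. Example 1 proves the last assertion of (c). ∎

## References

Arrow, K. J. (1970). *Essays in the Theory of Risk-Bearing*. North-Holland.

Dong, X. and L. Mononen (2026). Decomposing the cost of complexity under risk. arXiv:2611.09381.

Echenique, F., M. Miyashita, Y. Nakamura, L. Pomatto and J. Vinson (2022). Twofold multiprior preferences and failures of contingent reasoning. *Journal of Economic Theory* 202.

Fishburn, P. C. (1970). *Utility Theory for Decision Making*. Wiley.

Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. *Journal of Mathematical Economics* 18, 141–153.

Gleason, A. M. (1957). Measures on the closed subspaces of a Hilbert space. *Journal of Mathematics and Mechanics* 6, 885–893.

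Gul, F. and W. Pesendorfer (2014). Expected uncertain utility theory. *Econometrica* 82, 1–39.

Herstein, I. N. and J. Milnor (1953). An axiomatic approach to measurable utility. *Econometrica* 21, 291–297.

Lehrer, E. and R. Teper (2014). Extension rules or what would the sage do? *American Economic Journal: Microeconomics* 6, 5–22.

Puri, I. (2025). Simplicity and risk. *Journal of Finance* 80.

Saponara, N. (2022). Revealed reasoning. *Journal of Economic Theory* 199.

Valenzuela-Stookey, Q. (2020). Subjective complexity under uncertainty. arXiv:2006.01852. Result numbers refer to the version of October 2022.

Villegas, C. (1964). On qualitative probability σ-algebras. *Annals of Mathematical Statistics* 35, 1787–1796.

Wakker, P. (1993). Savage's axioms usually imply violation of strict stochastic dominance. *Review of Economic Studies* 60, 487–493.
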